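# Optimal state estimation for cavity optomechanical systems without a noise model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the conditional state of a continuously measured cavity optomechanical system without modeling its noise. The photocurrent spectrum and the response to a modulation of the input light fix the optimal filter and the exact conditional covariance of every observable that can affect the later record. This holds for stationary Gaussian noise of arbitrary color, any number of mechanical modes, and any stable detuning and coupling strength. The Kalman filter is the special case in which all noise is known. We also optimize the mode to be estimated and characterize the smallest conditional occupation $n_*$ exactly. For a broadband probe of efficiency $\eta$, and noise that exceeds a thermal floor by at least $c$ times the standard quantum limit, we prove the sharp bound $(2n_*+1)^2\ge 1/\eta+2c/\sqrt\eta$.

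*Introduction.*—A state prepared by continuous measurement consists of an estimate and its uncertainty, and claims of cooling, squeezing or entanglement rest on the latter. For linear Gaussian systems the Kalman–Bucy filter supplies both [1–3]. Wieczorek *et al.* [4] brought this method to cavity optomechanics. They described colored laser noise and spurious mechanical modes by a finite state-space model, which they tested through the whiteness of the filter innovations. Kalman and Wiener filters have since been used to follow quantum trajectories [5], to cool a levitated particle to its ground state [6], and to prepare collective modes of multimode resonators [7,8].

The uncertainty reported by such a filter is computed from the noise model. It can be checked against a second estimate drawn from later data [5,9], but the usual comparison is biased [7,10]. Sakai and Matsumoto recently removed this bias with a third, smoothed trajectory [11]. Their identity is exact within a specified state-space model, from which all three trajectories are computed. Methods that identify a quantum model from output spectra assume finite dimension and known inputs [12]. A related question is how pure a conditional state can be in a given noise background. Müller-Ebhardt *et al.* [13] answered it for a free mass in white noise, in terms of the standard quantum limit (SQL), and evaluated particular colored noise budgets.

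In this Letter we remove the noise model. We obtain the optimal filter and its error in closed form from measured quantities, find the purest mode that the measurement prepares, and give a sharp relation between purity and the SQL for arbitrary spectra. Our approach draws on the predictor spaces of classical realization theory [14], the link between covariances and Pick matrices [15], and the idea of verifying a state through the subsequent record [9]. The additional step is to subtract from that record only the vacuum noise, which is known. What remains is a set of system observables whose commutators and conditional covariances are both fixed by the data.

*The model.*—Consider a stable, linearized optomechanical system monitored by $m$ homodyne detectors with fixed phases ($\hbar=1$). The column $a(t)$ collects the vacuum fields at all optical ports, including loss ports, with $\langle a_i(t)a_j^\dagger(t')\rangle=\delta_{ij}\delta(t-t')$. The photocurrents commute with each other at all times and have the form

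$$
z(t)=\int_0^\infty\!\big[g(\tau)\,a(t-\tau)+\bar g(\tau)\,a^\dagger(t-\tau)\big]d\tau+r(t),\tag{1}
$$

where a bar denotes complex conjugation. The kernel $g$ contains direct reflection and all dynamical back-action. The process $r$ contains everything else: thermal motion of all mechanical modes, laser amplitude and phase noise, and electronic noise. We assume that $r$ is stationary with zero mean, commutes with $a$, and is independent of it. Its spectrum need not be rational, and its sources may be correlated. Equation (1) covers the two-beam setup of Ref. [4] at weak and strong coupling.

We use two measured quantities. The first is the response. We write $G_+(s)$ and $G_-(s)$ for the Laplace transforms of $g$ and $\bar g$, which we take to be bounded and analytic for $\operatorname{Re}s>0$. They are found by modulating the input light. The entries for loss ports follow from the cavity decay rates and the detection efficiency.

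The second is the two-sided spectral matrix $S(\omega)$ of $z$, normalized so that shot noise equals $1/2$. We assume that $S$ and $S^{-1}$ are bounded. Then [16]

$$
S(\omega)=\Psi(i\omega)\Psi(i\omega)^\dagger,\tag{2}
$$

where $\Psi$ has a real impulse response and both $\Psi$ and $\Psi^{-1}$ are bounded and analytic for $\operatorname{Re}s>0$.

*The filter.*—We condition on the record at $t\le0$ and write $\tilde f(s)=\int_0^\infty e^{-st}f(t)\,dt$. Define

$$
R(s)=\tilde z(s)-G_+(s)\,\tilde a(s)-G_-(s)\,\widetilde{a^\dagger}(s),\qquad \operatorname{Re}s>0 .\tag{3}
$$

This is the later record without the contribution of the light that has not yet arrived. It is an operator of the cavity, the resonator and their environment at time zero, and it commutes with the past record.

We call linear combinations of the components of $R$, and their mean-square limits, *readable*. Whatever light is sent in later, the system affects the detectors only through these operators. Conversely, their statistics can be recovered from the later record by removing known vacuum noise.

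**Theorem 1.** The best linear estimate $\hat R(s)$ is the output of the causal filter

$$
H_s(\omega)=\frac{1-\Psi(s)\Psi(i\omega)^{-1}}{s-i\omega}\tag{4}
$$

applied to $z$. Let $b=\sum_j v_j^\dagger R(s_j)$ with $v_j\in\mathbb C^m$, and let $\delta b=b-\hat b$ be its estimation error. Then

$$
\langle\delta b\,\delta b^\dagger\rangle=v^\dagger\Pi_+v,\qquad
\langle\delta b^\dagger\delta b\rangle=v^\dagger\Pi_-v,\tag{5}
$$

where the matrices $\Pi_\pm$ have blocks

$$
(\Pi_\pm)_{jl}=\frac{\Psi(s_j)\Psi(s_l)^\dagger-G_\pm(s_j)G_\pm(s_l)^\dagger}{s_j+\bar s_l}.\tag{6}
$$

If $r$ is Gaussian, Eqs. (4)–(6) give the exact conditional mean and covariance.

The proof is in Appendix A. The commutator $[b,b^\dagger]=v^\dagger(\Pi_+-\Pi_-)v$ depends on the response alone. When it equals one, $b$ is a *readable mode* with conditional occupation $v^\dagger\Pi_-v$. This occupation includes any sensing noise and the heating that occurs during readout. At finite cavity linewidth, $b$ generally contains intracavity quadratures, which linear constraints on $v$ can remove.

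For one detector and one node $s=\Gamma+i\Omega$, no spectral factorization is needed. Let $\mathcal G_>$ and $\mathcal G_<$ be the larger and smaller of $\|G_\pm(s)\|^2$, assumed distinct. The mode proportional to $R(s)$ or $R(s)^\dagger$ has occupation

$$
n(s)=\frac{S_{\rm geo}-\mathcal G_>}{\mathcal G_>-\mathcal G_<},\qquad
S_{\rm geo}=\exp\!\int\frac{d\omega}{\pi}\,\frac{\Gamma\,\ln S(\omega)}{\Gamma^2+(\omega-\Omega)^2}.\tag{7}
$$

The conditional occupation is thus set by a Lorentzian-weighted geometric mean of the measured spectrum.

Any noise that has been characterized independently can be moved from $r$ to the known inputs. If this is done for all noise in a finite state-space model, Eq. (6) returns the Kalman covariance (Appendix A3). Theorem 1 therefore covers the estimator of Ref. [4] and every case of partial knowledge, down to knowledge of the vacuum alone.

*Measurements and certification.*—The result can be used without trusting the filter. Let $b$ be a readable mode and let $z_b=\sum_jv_j^\dagger\tilde z(s_j)$, which is computed from the later record. For any square-integrable function $b_{\rm est}$ of the past record,

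$$
\big\langle(b-b_{\rm est})^\dagger(b-b_{\rm est})\big\rangle
=\mathbb E\,|z_b-b_{\rm est}|^2-\sum_{j,l}\frac{v_j^\dagger G_-(s_j)G_-(s_l)^\dagger v_l}{s_j+\bar s_l}.\tag{8}
$$

The left side is the occupation that remains after displacing the mode by its estimate. The right side is a measured prediction error minus a calibrated constant.

Equation (8) holds for non-Gaussian noise and for misspecified Kalman filters. A poor filter can only raise the certified occupation. This distinguishes Eq. (8) from Riccati, retrodictive and smoothing estimates, whose interpretation requires the noise model to be correct. Appendix A2 gives a confidence bound for finite data.

*Estimation of mechanical quadratures.*—Suppose that the only excess noise is a force on one oscillator, with any spectrum that leaves the momentum variance finite. Then the quadratures $q$ and $p$ are themselves readable, and Theorem 1 gives their full conditional covariance (Appendix B1).

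The formulas are explicit for a broadband resonant probe with input quadratures $x,y$:

$$
X=X_{\rm fr}+\lambda\,\chi*x,\qquad
z=k\,x+h\,(y+\lambda X)+\sqrt{1-\eta}\;x'.\tag{9}
$$

Here $X$ is the displacement seen by the light, $X_{\rm fr}$ its value without the probe, $\chi$ its susceptibility, and $\lambda$ the coupling. The vacuum quadrature $x'$ enters through detection loss. The homodyne angle $\varphi$ sets $k=\sqrt\eta\cos\varphi$ and $h=\sqrt\eta\sin\varphi>0$. For $X=q$, $\dot q=\omega_mp$ and $\varphi=\pi/2$,

$$
V_{qq}=\frac{\ell_0}{2\eta\lambda^2},\quad
V_{qp}=\frac{\ell_0^2}{4\eta\lambda^2\omega_m},\quad
V_{pp}=\frac{\ell_2+\ell_0^3/3}{2\eta\lambda^2\omega_m^2},\tag{10}
$$

with $\ell_j=\int\omega^j\ln[2S(\omega)]\,d\omega/2\pi$. This special case is of the type known for classical signals in white noise [17].

With unknown sensing noise, no analysis of the record can certify the bare quadratures. For the model of Ref. [4] at bath occupation $\bar n$, Appendix B3 constructs a second system with identical photocurrent statistics and driven response. Its conditional position variance is at least $\bar n/4$ at every measurement strength. Innovation, retrodiction and smoothing statistics cannot tell the two apart. Excluding such alternatives requires outside information, such as the separate laser-noise measurements of Ref. [4]. The readable modes have the same state in both systems.

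*The purest mode.*—From now on $r$ is Gaussian. In a multimode resonator, a collective mode can be purer than any single normal mode [7,8]. Let $n_*$ be the infimum of the conditional occupation over all readable modes, assuming that one exists. Since $R(s)^\dagger$ has the components of $R(\bar s)$, this includes all squeezing transformations, and $1/(2n_*+1)$ is the supremum of the single-mode purity.

**Theorem 2.** For $n\ge0$ the following statements are equivalent.

(a) $n_*\ge n$.

(b) $(n+1)\Pi_--n\,\Pi_+$ is positive semidefinite for every finite set of nodes.

(c) There is a bounded matrix function $W$, analytic for $\operatorname{Re}s>0$, such that at almost every real frequency

$$
W^\dagger W+E^\dagger S^{-1}E\le1,\qquad E=\sqrt{n+1}\,G_--\sqrt n\,G_+W.\tag{11}
$$

Moreover, for any sequence of distinct nodes with an accumulation point in $\operatorname{Re}s>0$, the smallest occupation obtainable from the first $J$ nodes decreases to $n_*$ as $J\to\infty$.

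Each set of nodes thus gives a mode and an upper bound on $n_*$ through a generalized eigenvalue problem for $\Pi_\pm$. Each solution of the convex condition (11) gives a lower bound. There is no gap between the two (Appendix C).

*Purity and the standard quantum limit.*—Return to the probe (9), now with any number of modes and any sensing noise. We assume only that $\chi\not\equiv0$ is a bounded, passive response, meaning $\operatorname{Re}[s\chi(s)]\ge0$ for $\operatorname{Re}s>0$. Let $S_X$ be the symmetrized spectrum of $X_{\rm fr}$. In these units the SQL is $|\chi(i\omega)|$.

**Theorem 3.** For $c\ge0$ define $n_c\ge0$ by

$$
(2n_c+1)^2=1+\frac{1-\eta}{h^2}+\frac{2c}{h}.\tag{12}
$$

If at almost all frequencies

$$
S_X\ge c\,|\chi|+(2n_c+1)\,|\operatorname{Im}\chi|,\tag{13}
$$

then $n_*\ge n_c$. For every $c$, $\eta$ and $\varphi$, the infimum of $n_*$ over all systems satisfying (13) equals $n_c$.

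The proof is in Appendix D. Phase readout is the best case and gives $(2n_c+1)^2=1/\eta+2c/\sqrt\eta$.

The last term of (13) is the thermal spectrum at occupation $n_c$, and it costs little for a hot bath. If $S_X\ge(2\bar n+1)|\operatorname{Im}\chi|$ and $S_X\ge c_0|\chi|$, a convex combination gives (13) whenever $c\le c_0[1-(2n_c+1)/(2\bar n+1)]$.

For a free mass in white force and sensing noise, ideal phase readout obeys $n\ge c/2$ [13]. The law for general spectra is instead

$$
n_*(n_*+1)\ge c/2.\tag{14}
$$

Colored noise can therefore beat the white-noise law by an unbounded factor. At unit efficiency, the noise level that excludes occupations below one phonon is exactly $c=4$, rather than $c=2$. The bound is approached by a free mass whose sensing noise is a random walk.

*Conclusion.*—The conditional state of all readable observables follows from one measured spectrum and one measured response. This gives an optimal filter, a certificate that is insensitive to errors in the noise model, an exact characterization of the purest mode, and a sharp limit in terms of the SQL. The results are analytical and have not been applied to data here. They require linearity, stationarity and a calibrated response, and Theorem 3 is restricted to broadband probes. Because Eqs. (6) and (8) apply to several detectors at once, they are also suited to tests of measurement-induced entanglement between mirrors, where a full noise model is difficult to establish.

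## Appendix A: Conditional moments

### 1. Proof of Theorem 1

Limits are taken in the norm $\|O\|^2=\frac12\langle OO^\dagger+O^\dagger O\rangle$, in which both operator orderings are continuous. The innovation process $\nu$, obtained by filtering $z$ with $\Psi^{-1}$, is real unit white noise. Since $\Psi$ and $\Psi^{-1}$ are causal, the pasts of $\nu$ and $z$ have the same closed linear span.

Viewed as a filter evaluated at time zero, the map $f\mapsto\tilde f(s)$ has frequency response $1/(s-i\omega)$. For any bounded analytic $F$,

$$
\frac{F(i\omega)}{s-i\omega}=\frac{F(s)}{s-i\omega}+\frac{F(i\omega)-F(s)}{s-i\omega}.\tag{A1}
$$

The last term is the boundary value of a Hardy-class $H^2$ function in the right half-plane. By the Paley–Wiener theorem it acts only on times $t\le0$.

Taking $F=G_\pm$ shows that $R(s)$ depends only on $r$ and on the vacuum fields at $t\le0$. Hence

$$
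N(s)=G_+(s)\tilde a(s)+G_-(s)\widetilde{a^\dagger}(s)
$$

commutes with, and is independent of, every $R(s')$ and the past record. It follows that $R=\tilde z-N$ commutes with the past record.

Taking $F=\Psi$ gives $\tilde z(s)=\Psi(s)\tilde\nu(s)+\hat R(s)$, where $\hat R$ is linear in the past of $\nu$. Expressing $\nu$ through $z$ turns the last term of (A1) into Eq. (4). With $\delta R=R-\hat R$ we obtain

$$
\delta R(s)+N(s)=\Psi(s)\tilde\nu(s).\tag{A2}
$$

Both $N$ and $\tilde\nu$ are uncorrelated with the past record, and so is $\delta R$. Thus $\hat R$ is the best linear estimate.

The two terms on the left of (A2) are independent, so their second moments add. In either ordering the right side has covariance $\Psi(s)\Psi(s')^\dagger/(s+\bar s')$. The vacuum correlations give

$$
\langle N_i(s)N_j(s')^\dagger\rangle=\frac{[G_+(s)G_+(s')^\dagger]_{ij}}{s+\bar s'},\qquad
\langle N_j(s')^\dagger N_i(s)\rangle=\frac{[G_-(s)G_-(s')^\dagger]_{ij}}{s+\bar s'}.\tag{A3}
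$$

Subtraction proves Eqs. (5) and (6). For Gaussian $r$, the errors commute with the past record and are uncorrelated with it, hence independent of it. Their moments are then the conditional moments. ∎

For one detector, the Poisson formula for $\ln|\Psi|$ gives $|\Psi(s)|^2=S_{\rm geo}$. At a single node, $\Pi_\pm=(S_{\rm geo}-\|G_\pm\|^2)/2\Gamma$. Dividing the smaller of these by their difference yields Eq. (7).

### 2. Arbitrary estimators and finite data

We have $z_b-b_{\rm est}=(b-b_{\rm est})+\sum_jv_j^\dagger N(s_j)$. The two terms are independent and the second has zero mean. The second identity in (A3) therefore gives Eq. (8), with no assumption of Gaussianity.

Now let the noise be Gaussian, and fix $b$ and a linear $b_{\rm est}$ before taking $L$ independent runs. The sum of $|z_b-b_{\rm est}|^2$ over the runs has the form $\sum_i\alpha_iY_i^2$, with independent standard normal $Y_i$ and $\alpha_i\ge0$. Writing $\Delta=\mathbb E|z_b-b_{\rm est}|^2$, we have $\sum_i\alpha_i=L\Delta$ and $\|\alpha\|_2\le\sqrt L\,\Delta$.

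Lemma 1 of Ref. [18] states that $\sum_i\alpha_i(Y_i^2-1)\le-2\|\alpha\|_2\sqrt t$ has probability at most $e^{-t}$. For $L>4t$, it follows with probability at least $1-e^{-t}$ that $\Delta$ is at most the sample mean divided by $1-2\sqrt{t/L}$.

### 3. Recovery of the Kalman filter

A known white noise source can be represented by one quadrature of an additional vacuum input. Consider a stable state-space model with state $\mathbf x$, drift matrix $A_0$ and output matrix $C_0$, in which all noise is so represented. Then $r=0$ and $R(s)=C_0(s-A_0)^{-1}\mathbf x(0)$. The symmetrized part of the proof above uses only symmetrized correlations, and gives

$$
\tfrac12(\Pi_++\Pi_-)_{jl}=C_0(s_j-A_0)^{-1}P\,(\bar s_l-A_0^{\mathsf T})^{-1}C_0^{\mathsf T},
$$

where $P$ is the steady-state Kalman error covariance. Likewise, $\hat R(s)$ equals $C_0(s-A_0)^{-1}$ times the Kalman estimate. For an observable model, these relations determine both $P$ and the estimate.

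## Appendix B: Mechanical quadratures

### 1. Readability under force noise

Take the Langevin equations of Ref. [4] with one mechanical mode and no excess noise other than the mechanical force. Let a superscript $0$ denote the solution with the optical inputs removed for $t>0$. For phase readout of the resonant beam, the corresponding component of $R$ is proportional to the Laplace transform of the intracavity quadrature $y_r^0(t)$. It obeys

$$
\dot y_r^0+\kappa y_r^0=g_rq^0,\qquad \dot q^0=\omega_mp^0,
$$

where $\kappa$ is the cavity decay rate and $g_r\neq0$ the coupling rate. Since $p^0$ is mean-square continuous,

$$
s\,\tilde y_r^0(s)=y_r^0(0)+\dot y_r^0(0)/s+\ddot y_r^0(0)/s^2+o(s^{-2}).
$$

Finite differences in $1/s$ converge to the three coefficients. These determine $q(0)$ and $p(0)$, which are therefore readable. The detuned beam does not enter the argument.

### 2. Derivation of Eq. (10)

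Set $\psi=\sqrt2\,\Psi$, chosen positive on the real axis, and $w=h\lambda^2\chi$. For the probe (9), with $a=(x+iy)/\sqrt2$,

$$
G_\pm=\tfrac1{\sqrt2}\big(k+w\mp ih,\ \sqrt{1-\eta}\big),\tag{B1}
$$

$$
|\psi|^2=2S=1+2k\operatorname{Re}w+|w|^2+2h^2\lambda^2S_X .\tag{B2}
$$

At real nodes $s,s'$, with a prime denoting evaluation at $s'$, the symmetrized conditional covariance and the commutator are

$$
V(s,s')=\frac{\psi\psi'-1-k(w+w')-ww'}{2(s+s')},\qquad
[R(s),R(s')]=\frac{ih\,(w'-w)}{s+s'}.\tag{B3}
$$

Now let $k=0$, $\chi=O(s^{-2})$ and $\int\omega^2S_X\,d\omega<\infty$. Then $\omega^2\ln2S$ is nonnegative and integrable. With $u=1/s\to0$, dominated convergence gives

$$
\ln\psi(s)=\int\frac{d\omega}{2\pi}\frac{s\ln 2S}{s^2+\omega^2}=\ell_0u-\ell_2u^3+o(u^3).
$$

The operator $O(u)=sR(s)/(\sqrt\eta\lambda)$ equals $s\tilde q(s)-\lambda s\chi(s)\tilde x(s)$. Its second term has norm of order $u^{3/2}$, so $O(u)=q+u\,\omega_mp+o(u)$. For $u'$ comparable to $u$, Eq. (B3) gives

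$$
2\eta\lambda^2\operatorname{Cov}[O(u),O(u')]=\ell_0+\tfrac12\ell_0^2(u+u')+\tfrac16\ell_0^3(u+u')^2-\ell_2(u^2-uu'+u'^2)+o(u^2).
$$

Inserting $q=\lim O(u)$ and $\omega_mp=\lim[O(2u)-O(u)]/u$ proves Eq. (10).

### 3. Two systems with the same record

In the Langevin equations of Ref. [4], the optical fields depend on the position and on the laser frequency noise $\dot\phi$ only through $q+\dot\phi/(\sqrt2g_0)$, where $g_0$ is the single-photon coupling.

Split the thermal force into its zero-point part and two independent classical Gaussian parts of equal strength. Let $f_1$ and $f_2$ be the displacements that the classical parts would produce on the uncoupled oscillator. Each has variance $\bar n/2$.

In the second system, omit the force responsible for $f_2$ and add frequency noise $\sqrt2g_0f_2$ to both beams. The substitution $q'=q-f_2$, $p'=p-\dot f_2/\omega_m$ maps solutions of the first system to solutions of the second. The optical fields are identical for every input. However,

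$$
q'=q-\tfrac12(f_1+f_2)+\tfrac12(f_1-f_2).
$$

The last term has variance $\bar n/4$. It is independent of the process $f_1+f_2$ and of all other noise, hence of the remaining terms and of the entire record. The conditional variance of $q'$ is therefore at least $\bar n/4$.

## Appendix C: The purest mode

We use Leech's theorem [19], transferred from the disk to the half-plane by a Cayley map. Let $F_1,F_2$ be bounded analytic matrix functions with equally many rows. The kernel

$$
\frac{F_1(s)F_1(s')^\dagger-F_2(s)F_2(s')^\dagger}{s+\bar s'}\tag{C1}
$$

is positive semidefinite if and only if $F_2=F_1Z$ for an analytic $Z$ with $\|Z(s)\|\le1$.

Statement (a) of Theorem 2 says that $v^\dagger\Pi_-v\ge n\,v^\dagger(\Pi_+-\Pi_-)v$ whenever $v^\dagger(\Pi_+-\Pi_-)v>0$. Limiting modes are included by continuity. For all other $v$ the inequality holds because $\Pi_-\ge0$. Thus (a) and (b) are equivalent.

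By Eq. (6), the matrix in (b) is the kernel (C1) with $F_1=(\Psi,\ \sqrt n\,G_+)$ and $F_2=\sqrt{n+1}\,G_-$. Split $Z$ into an upper block $U$ and a lower block $W$. The equation $F_2=F_1Z$ becomes $U=\Psi^{-1}E$, which is bounded and analytic whenever $W$ is. A bounded analytic function is contractive exactly when its boundary values are. On the boundary $U^\dagger U=E^\dagger S^{-1}E$, so (b) and (c) are equivalent.

Finally, suppose the nodes accumulate in the open half-plane. A function in $L^2(0,\infty)$ orthogonal to all $e^{-s_jt}$ has an analytic Laplace transform with accumulating zeros, so it vanishes. These exponentials therefore span a dense subspace. Since $S$ and $G_\pm$ are bounded, both quadratic forms (5) are continuous in the $L^2$ norm of the temporal weight. Every readable mode can thus be approximated using finitely many of the nodes, which proves the convergence. ∎

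## Appendix D: The bound in terms of the standard quantum limit

### 1. Reduction to a boundary inequality

Define

$$
\tilde c=ch,\qquad \mu=h(2n_c+1),\qquad \zeta=k-i\mu,\qquad \beta=\sqrt{2\tilde c}.
$$

Equation (12) says that $\mu^2=1-k^2+2\tilde c$, or $|\zeta|^2=1+\beta^2$. By (B1), twice the kernel in Theorem 2(b) at $n=n_c$ is

$$
\frac{\psi\bar\psi'+\beta^2w\bar w'-(1+\zeta w)\overline{(1+\zeta w')}}{s+\bar s'}.
$$

By (C1) it suffices to find bounded analytic scalar functions $U,W$ with

$$
\psi U+\beta wW=1+\zeta w,\qquad |U|^2+|W|^2\le1\ \text{ on the imaginary axis}.\tag{D1}
$$

Passivity gives $|\arg(s\chi)|<\pi/2$ in the open half-plane, and hence $|\arg\chi|<\pi$. So $u=\sqrt w$ is analytic with $\operatorname{Re}u>0$. Put

$$
\alpha=|\zeta-1|,\qquad \epsilon=(\zeta-1)/\alpha,\qquad d=\alpha+\epsilon,\qquad \rho(u)=1+\alpha u+u^2.
$$

Then $\alpha^2=2(1-k+\tilde c)>0$, $|\epsilon|=1$ and $d=\bar\zeta\epsilon$. Direct expansion gives

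$$
(1+\zeta u^2)(1+du)-\beta^2\epsilon u^3=\rho(u)(1+\epsilon u),\tag{D2}
$$

$$
|1+du|^2=|1+\epsilon u|^2+\beta^2|u|^2+2\alpha\operatorname{Re}u.\tag{D3}
$$

The right side of (D3) is positive for $\operatorname{Re}u\ge0$, since the zero of $1+\epsilon u$ has positive real part. We choose

$$
W=\frac{\beta\epsilon u}{1+du},\qquad U=\frac{\rho(u)(1+\epsilon u)}{\psi\,(1+du)}.
$$

Equation (D2) gives the equality in (D1). Equation (D3) gives $|W|\le1$, and $U=(1+\zeta w-\beta wW)/\psi$ is then bounded as well.

On the imaginary axis, Eqs. (13) and (B2) imply

$$
|\psi|^2\ge\Sigma:=1+2k\operatorname{Re}w+|w|^2+2\tilde c|w|+2\mu|\operatorname{Im}w| .
$$

By (D3), the inequality in (D1) therefore follows from

$$
\big(|\rho(u)|^2-\Sigma\big)\,|1+\epsilon u|^2\le2\alpha\,\Sigma\operatorname{Re}u.\tag{D4}
$$

### 2. Proof of the inequality

The case $u=0$ is trivial. Otherwise write $u=|u|e^{i\theta}$ and set

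$$
C=\cos\theta\ge0,\qquad \sigma=|\sin\theta|,\qquad \tau=\tfrac12(|u|+|u|^{-1})\ge1,\qquad D=(1-k)C-\mu\sigma .
$$

The Cauchy–Schwarz inequality gives $|D|\le\alpha$. In these variables,

$$
\begin{aligned}
\Sigma&=4|u|^2\big(\tau^2+\tfrac14\alpha^2-1+C^2-CD\big),\\
|\rho(u)|^2-\Sigma&=4|u|^2C\,(\alpha\tau+D)\ge0,\\
|1+\epsilon u|^2&\le2|u|\,(\alpha\tau-D)/\alpha .
\end{aligned}
$$

The right side of (D4) minus its left side is thus at least $8|u|^3C/\alpha$ times

$$
\begin{aligned}
D^2+\alpha^2\big(\tfrac14\alpha^2-1+C^2-CD\big)
&=(\tilde cC+\mu\sigma)^2+\sigma^2\big[(\tilde c-k)^2-1\big]\\
&=\tilde c^2+2\tilde c\mu\sigma C+2\tilde c(1-k)\sigma^2 .
\end{aligned}
$$

Every term in the last line is nonnegative. This proves (D4), and hence $n_*\ge n_c$.

### 3. Sharpness

Take the passive response $w=(s+\delta)^{-2}$ with $\delta>0$, and let (13) hold with equality. This spectrum is physical, since it is the zero-point spectrum $|\operatorname{Im}\chi|$ plus classical Gaussian noise.

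As $\delta\to0$, we have $2S\to|\rho(1/i\omega)|^2$ for $\omega\ne0$. Uniformly in $\delta$,

$$
1-k^2\le2S\le(1+\mathrm{const}/\omega^2)^2 .
$$

Dominated convergence in the Poisson formula then gives $\psi(s)\to\rho(1/s)$ at each $s>0$, because $\rho(1/s)=(s^2+\alpha s+1)/s^2$ is an outer function. With $u=1/s$, the quantities (B3) converge to

$$
2V=uu'\Big[\alpha(1+uu')+(1-k)(u+u')+\frac{2\tilde c\,uu'}{u+u'}\Big],\qquad
[R(s),R(s')]=ih\,uu'(u'-u).
$$

Choose the Hermitian operators $O_1=R(1/t)/t$ and $O_2=t^2R(t)$. Letting first $\delta\to0$ and then $t\to0$ gives

$$
2V_{11}\to\alpha,\qquad 2V_{22}\to\alpha,\qquad 2V_{12}\to1-k,\qquad [O_1,O_2]\to ih .
$$

The least occupied mode in their span has

$$
2n+1=\frac{2\sqrt{V_{11}V_{22}-V_{12}^2}}{|[O_1,O_2]|}\to\frac{\sqrt{\alpha^2-(1-k)^2}}{h}=\frac\mu h=2n_c+1 .
$$

Thus $n_*$ comes arbitrarily close to $n_c$. ∎

## Appendix E: Symbols and definitions

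| Symbol | Meaning |
|---|---|
| $z$, $S$, $\Psi$ | photocurrents, their spectrum, and its causal factor |
| $a$, $G_\pm$ | vacuum inputs, and the responses to $a$ and $a^\dagger$ |
| $r$ | all noise that is not modeled |
| $R(s)$, $\hat R(s)$ | readable operator and its optimal estimate |
| $\Pi_\pm$ | conditional moment matrices |
| $n_*$ | infimum of the occupation over readable modes |
| $\chi$, $S_X$ | susceptibility and free noise spectrum of the displacement |
| $\eta$, $\varphi$, $\lambda$ | detection efficiency, homodyne angle, and probe coupling |
| $c$ | noise level relative to the SQL, Eq. (13) |
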